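\documentclass{article}
\usepackage{amssymb,amsmath,amsthm,mathtools,cite}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\PS}{\mathcal{P}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\bl}{[\![}
\newcommand{\br}{]\!]}
\newcommand{\bracd}{\bl\ ,\ \br}
\newcommand{\n}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\w}{\wedge}
\newcommand{\id}{\mathbf{1}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\PP}{\mathrm{P}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ad}{ad}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[theorem]{Definition}
\newtheorem*{notation*}{Notation}
\newtheorem*{Rem}{Remark}
\theoremstyle{remark}
\newtheorem{Ex}[theorem]{Example}
\newtheoremstyle{ref}{}{}{\itshape}{}{\bfseries}{.}{.5em}{#1 \thmnote{#3}}
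\theoremstyle{ref}
\newtheorem*{reftheorem}{Theorem}

\title{Courant Decompositions of the D-bracket\\ on Almost Para-Hermitian Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The D-bracket of Double Field Theory is known to be a sum of two Courant algebroid brackets when the underlying para-Hermitian structure is integrable. We remove the integrability assumption and allow an arbitrary flux. On any almost para-Hermitian manifold, every twisted D-bracket is locally a sum of eleven Courant algebroid brackets, and the number eleven is optimal in all sufficiently large dimensions. A global decomposition also exists, with a number of summands bounded independently of the manifold and of its dimension. The lower bound rests on an asymptotically sharp estimate for the dimension of the variety of quadratic Lie algebras.
\end{abstract}

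\section{Introduction}
This paper extends the main result of Svoboda \cite{Svoboda}, which relates the D-bracket of a para-Hermitian manifold to the Courant algebroids of its two foliations. We show that a decomposition into Courant algebroid brackets survives when the foliations do not exist and the bracket is twisted, and we find the optimal dimension-independent bound on the number of summands needed locally.

\subsection*{Motivation}
The gauge transformations of Double Field Theory are governed by the D-bracket \cite{Siegel,HZ}, an operation on vector fields which obeys all the axioms of a Courant algebroid except for the Jacobi identity. Its global setting is an almost para-Hermitian manifold $(\PS,\eta,K)$ of dimension $2n$ \cite{Vaisman12,Vaisman13,FRS17}. Each connection $\n$ on $T\PS$ has an \textbf{associated bracket}
\begin{align}\label{eq:associated}
\eta(\bl X,Y\br^\n,Z)=\eta(\n_XY-\n_YX,Z)+\eta(\n_ZX,Y).
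\end{align}
The canonical connection of $(\eta,K)$ gives the canonical D-bracket $\bracd^D$. The other metric connections give the \textbf{twisted D-brackets} $\bracd^D+\FF$, where the \textbf{flux} $\FF$ is an arbitrary three-form.

Projecting the direction of each derivative in \eqref{eq:associated} to the eigenbundles $T_\pm$ of $K$ splits the bracket as
\begin{align}\label{eq:two}
\bracd^\n=\bracd^\n_++\bracd^\n_-.
\end{align}
By \cite[Theorem 4.4]{Svoboda}, if $T_\pm$ are integrable, the two terms are the Dorfman brackets of the corresponding foliations exactly when $\n$ belongs to a class of so-called adapted connections. The D-bracket is then a sum of two Courant algebroid brackets. This description goes back to Vaisman \cite{Vaisman13}, and the Jacobi identity for the projections of the canonical bracket was proved in \cite{FRS17}.

Later work characterized the canonical bracket axiomatically for non-integrable $K$ \cite{FRS19}, and described doubled brackets as doubles of pairs of Lie algebroids \cite{MSS} or as projections of Courant brackets of twice the rank \cite{CJKS}; see \cite{RS,MS} for surveys. To our knowledge, however, a decomposition into Courant brackets has been available only in the integrable case. This is a real restriction, because fluxes typically arise from deformations which destroy integrability \cite[Section 5]{Svoboda}, and a term of \eqref{eq:two} violates the Jacobi identity as soon as its eigenbundle is not integrable.

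We therefore ask whether a general D-bracket is a sum of Courant brackets at all, and how many are needed. Courant brackets correspond to cubic Hamiltonians with $\{\Theta,\Theta\}=0$ \cite{Roytenberg}, so the question is a geometric analogue of writing an operator as a sum of square-zero operators \cite{WangWu}.

\subsection*{Results}
Throughout, a \emph{Courant bracket} means the Dorfman bracket of a Courant algebroid structure on $T\PS$ with pairing $\eta$ and any anchor. Our first result assumes neither that $K$ is integrable nor that $\n$ is adapted.

\begin{reftheorem}[\ref{thm:local}]
Let $(\PS,\eta,K)$ be an almost para-Hermitian manifold and $\n$ a metric connection. Near every point, $\bracd^\n$ is a sum of eleven Courant brackets.
\end{reftheorem}

For $n\geq3$, three of the summands are Dorfman brackets of $n$-dimensional foliations, and the other eight are fibrewise nilpotent Lie brackets. No choice of Courant brackets, of these or any other types, does better in general:

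\begin{reftheorem}[\ref{thm:lower}]
For every $n\geq30000$ there are an almost para-Hermitian structure on a ball in $\RR^{2n}$ and a metric connection $\n$ such that $\bracd^\n$ is not a sum of ten or fewer Courant brackets on any non-empty open set.
\end{reftheorem}

The main ingredient is that the quadratic Lie algebra structures on $\RR^{n,n}$ form a variety of dimension $n^3/6+O(n^{5/2})$, which is asymptotically one eighth of the dimension of the space of three-forms (Proposition \ref{prop:variety}).

The Jacobi identity is not linear, so local decompositions cannot simply be glued. A global decomposition of bounded length nevertheless exists:

\begin{reftheorem}[\ref{thm:global}]
Let $\n$ be any connection on an almost para-Hermitian manifold. Then $\bracd^\n$ is a finite sum of globally defined Courant brackets if and only if $\n\eta=0$. In that case $240$ summands suffice.
\end{reftheorem}

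We also show in Proposition \ref{prop:two} that, up to a change of $K$ and leafwise closed fluxes, the decompositions of \cite{Vaisman13,Svoboda} are the only ones with two terms. Our optimality statement concerns local decompositions of twisted D-brackets. We do not determine the best global constant, nor the best constant for the canonical bracket alone.

Sections \ref{sec:algebroids} and \ref{sec:para} contain the background and the case of two summands. Sections \ref{sec:local} and \ref{sec:global} give the local and global decompositions. Section \ref{sec:example} constructs the example requiring eleven summands, and Section \ref{sec:outlook} lists the remaining questions.

\section{Algebroids}\label{sec:algebroids}
We begin with the facts about metric and Courant algebroids that will be used; see \cite{LWX,Roytenberg,Vaisman12}. All objects are smooth, and $(\PS,\eta)$ is a pseudo-Riemannian manifold of signature $(n,n)$.

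\subsection{Metric and Courant Brackets}
\begin{Def}
A \textbf{metric bracket} with \textbf{anchor} $a\in\End(T\PS)$ is an $\RR$-bilinear operation on vector fields such that
\begin{align*}
a(X)\eta(Y,Z)&=\eta(\bl X,Y\br,Z)+\eta(Y,\bl X,Z\br),\\
\eta(\bl X,X\br,Y)&=\tfrac12a(Y)\eta(X,X).
\end{align*}
It is a \textbf{Courant bracket} if in addition
\begin{align*}
\bl X,\bl Y,Z\br\br=\bl\bl X,Y\br,Z\br+\bl Y,\bl X,Z\br\br.
\end{align*}
\end{Def}

The first axiom implies $\bl X,fY\br=f\bl X,Y\br+a(X)[f]Y$. Metric brackets form a vector space, on which the anchor depends linearly. Those with zero anchor are exactly the three-forms, via $\eta(\bl X,Y\br,Z)=\phi(X,Y,Z)$. Such a bracket is Courant if and only if it is a Lie bracket on each fibre. Every Courant bracket satisfies
\begin{align}\label{eq:anchor}
a\bl X,Y\br=[aX,aY],\qquad aa^*=0,
\end{align}
where $a^*$ is the $\eta$-adjoint.

\begin{notation*}
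We identify forms with multivectors using $\eta$, and write $\imath_v$ for the contraction with a vector $v$. A \emph{Lagrangian} is an $\eta$-isotropic subspace or subbundle of rank $n$. The zero bracket is Courant, so a sum of $k$ Courant brackets may have fewer than $k$ non-zero terms.
\end{notation*}

\begin{Ex}\label{ex:double}
Let $T\PS=L\oplus L'$ with $L,L'$ Lagrangian, so that $L'\simeq L^*$. A Lie algebroid structure on $L$ with anchor $a_L$ defines the Courant bracket
\begin{align*}
\bl x+\alpha,y+\beta\br=[x,y]_L+\mathcal{L}^L_x\beta-\imath_y\rd_L\alpha
\end{align*}
with anchor $a_L\oplus0$ \cite{LWX}. We call it the \textbf{double} of $L$.
\end{Ex}

\begin{Ex}\label{ex:null}
A three-vector $\phi$ is \textbf{null} if $\phi\in\Lambda^3L$ for an isotropic subspace $L$. Its bracket takes values in $L$, and $L$ is central, so all double brackets vanish. Hence a three-form which is null at every point is a Courant bracket.

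For $n\leq2$ \emph{every} three-form is a Courant bracket. Indeed, the Jacobiator of $\phi$ is a multiple of $\eta^{IJ}\imath_I\phi\w\imath_J\phi$. This four-vector vanishes when $\phi$ is decomposable, as it always is in dimension at most four.
\end{Ex}

\subsection{Local Form}
Let $V=V_+\oplus V_-=\RR^n\oplus\RR^n$, with the metric $\eta$ for which $V_\pm$ are dual Lagrangians. Near a point of $\PS$, choose a frame identifying the fibres of $T\PS$ isometrically with $V$. Choose also coordinates $x\in V$ centred at the point, whose coordinate frame agrees with this frame at $x=0$. Vector fields become $V$-valued functions by means of the first frame. The metric brackets are then exactly the operations
\begin{align}\label{eq:local}
\eta(\bl X,Y\br,Z)=\eta(\p_{aX}Y-\p_{aY}X,Z)+\eta(\p_{aZ}X,Y)+c(X,Y,Z),
\end{align}
where $a$ and $c$ are arbitrary functions with values in $\End V$ and $\Lambda^3V$. Here $a$ is the anchor, taking frame components to coordinate components. We denote this bracket by $(a,c)$; addition of brackets is addition of pairs.

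Write $a_i$ for the anchor of the $i$-th frame vector. The Jacobi identity for constant sections reads
\begin{align}\label{eq:bianchi}
a_i[c_{jkl}]-a_j[c_{ikl}]+a_k[c_{ijl}]-a_l[c_{ijk}]=q_{ijkl}(c),
\end{align}
where the $q_{ijkl}$ are fixed quadratic polynomials.

\begin{lemma}\label{lem:gauge}
Let $r\in\End V$ have Lagrangian kernel, let $f$ be a local diffeomorphism of $V$, and let $g$ be an $O(V)$-valued function. Then
\begin{align*}
a=(\rd f)^{-1}rg,\qquad c(X,Y,Z)=\sum_{\mathrm{cycl}}\eta\big(g^{-1}(\p_{aX}g)Y,Z\big)
\end{align*}
is a Courant bracket, isomorphic to the Dorfman bracket of an $n$-dimensional foliation.
\end{lemma}
\begin{proof}
Choose a Lagrangian complement $L$ of $\ker r$. The vector fields $(\rd f)^{-1}rv$, $v\in L$, commute and identify the trivial bundle $L$ with the tangent Lie algebroid of a foliation. Its double is $((\rd f)^{-1}r,0)$. Now pass to the isomorphic bracket $g^{-1}\bl gX,gY\br$ and evaluate \eqref{eq:local} on constant $X,Y,Z$.
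\end{proof}

\section{Para-Hermitian Geometry and the D-bracket}\label{sec:para}
An \textbf{almost para-Hermitian manifold} is $(\PS,\eta)$ together with an endomorphism $K$ of $T\PS$ satisfying $K^2=\id$ and $K^*=-K$. The projections $\PP_\pm=\frac12(\id\pm K)$ have Lagrangian images $T_\pm$, and $K$ is \textbf{integrable} if both are involutive. If $T_\pm$ is involutive, we denote its double by $\bracd_\pm$.

\subsection{Twisted D-brackets}
The canonical D-bracket is the bracket associated to the metric connection $\PP_+\mathring\n\PP_++\PP_-\mathring\n\PP_-$, where $\mathring\n$ is the Levi-Civita connection \cite{FRS17,FRS19}. Adapted connections are metric as well. All these brackets and their twists are covered by the following known observation \cite{Vaisman12,FRS19}.

\begin{lemma}\label{lem:metric}
The bracket $\bracd^\n$ is a metric bracket if and only if $\n\eta=0$. The brackets obtained in this way are exactly the metric brackets with anchor $\id$, that is, the twisted D-brackets.
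\end{lemma}
\begin{proof}
Since $\bl X,fY\br^\n=f\bl X,Y\br^\n+X[f]Y$, the anchor can only be $\id$. Each of the two axioms then says $\n\eta=0$. Two metric brackets with the same anchor differ by a three-form $\FF$, and adding $\frac13\FF(X,Y,Z)$ to $\eta(\n_XY,Z)$ adds $\FF$ to the bracket.
\end{proof}

The next lemma produces Courant brackets from foliations which need not be isotropic.

\begin{lemma}\label{lem:foliation}
Let $U\subset\PS$ be open and let $F_1,\dots,F_k\subset TU$ be involutive subbundles which span $TU$ and are isomorphic to $T_+|_U$ as vector bundles. If $\chi\in C^\infty(\PS)$ is supported in $U$, then there are $4k$ Courant brackets on $\PS$ whose anchors add up to $\chi\id$.
\end{lemma}
\begin{proof}
Let $j:T_\pm|_U\to F_i$ be an isomorphism; one exists for either sign, as $T_-\simeq T_+^*\simeq T_+$. Equip $T_\pm$ with the anchor $\chi j$ and the bracket
\begin{align*}
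[x,y]_j=j^{-1}\big(\chi[jx,jy]+(jx)[\chi]\,jy-(jy)[\chi]\,jx\big),
\end{align*}
both extended by zero outside $U$. Where $\chi\neq0$, this is the tangent Lie algebroid $F_i$ transported by $\chi j$. Off the support of $\chi$ it is zero. These two open sets have dense union, so we get a Lie algebroid on $\PS$. Its double has anchor $\chi j\PP_\pm$.

Now write $\id=\sum_ih_i$ with bundle maps $h_i:TU\to F_i$. Each of the $2k$ restrictions $h_i|_{T_\pm}$ is a difference $(h_i+Rj)-Rj$ of two isomorphisms onto $F_i$, for a sufficiently large positive function $R$. Applying the construction to these $4k$ isomorphisms proves the lemma.
\end{proof}

\subsection{Sums of Two Courant Brackets}
\begin{proposition}\label{prop:two}
Two metric brackets whose anchors add up to $\id$ are both Courant if and only if they have the form
\begin{align*}
\bracd'_++H_+,\qquad\bracd'_-+H_-,
\end{align*}
where $\bracd'_\pm$ are the doubles of the eigenbundles $T'_\pm$ of an integrable para-Hermitian structure $(\eta,K')$, and $H_\pm\in\Gamma(\Lambda^3T'^*_\pm)$ are closed along the leaves.
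\end{proposition}
\begin{proof}
Suppose both are Courant, with anchors $a$ and $\id-a$. By \eqref{eq:anchor}, $aa^*=0$ and $(\id-a)(\id-a^*)=0$. Hence $a^*=\id-a$ and $a^2=a$, so $K'=2a-\id$ is almost para-Hermitian and the anchors are $\PP'_\pm$. Their images are involutive, again by \eqref{eq:anchor}.

The first bracket differs from $\bracd'_+$ by a three-form $H_+$. Both brackets are sent to the Lie bracket by $\PP'_+$, so $H_+(X,Y)\in T'_-$, which means $H_+\in\Gamma(\Lambda^3T'^*_+)$. A Dorfman bracket twisted by a three-form is Courant if and only if the form is closed \cite{Severa}. Applying this leaf by leaf, for both foliations, completes the proof in both directions.
\end{proof}

\begin{Rem}
The same argument removes the integrability hypothesis from \cite[Theorem 4.4]{Svoboda}. For an arbitrary connection, $\bracd^\n_+$ is Courant if and only if $T_+$ is involutive and $\bracd_+^\n=\bracd_++H_+$ with $H_+$ closed along the leaves. By that theorem, the last equality says that $\n-\frac13H_+$ is $p$-adapted in the sense of \cite{Svoboda}.
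\end{Rem}

\section{Anchors, Null Fluxes and the Local Decomposition}\label{sec:local}
The local decomposition has two steps. We first match the anchor by three Courant brackets, keeping complete control of the value of the remaining three-form at one point. We then show that all three-vectors in a certain open set split smoothly into eight null ones.

\subsection{Three Anchors}
\begin{lemma}\label{lem:three}
For $n\geq3$ there are $r_1,r_2,r_3\in\End V$ with Lagrangian kernels and sum $\id$, such that the following two maps are surjective:
\begin{align}
\so(V)^3&\to\End V,&(A_i)&\mapsto\textstyle\sum_ir_iA_i,\label{eq:surj1}\\
(S^2V^*)^3&\to V^*\otimes V^*,&(Q_i)&\mapsto\textstyle\sum_iQ_i(\cdot,r_i\,\cdot).\label{eq:surj2}
\end{align}
\end{lemma}
\begin{proof}
Let $G=\mathrm{diag}(1,\dots,n)$, and let $J$ be a skew matrix of corank at most one with all off-diagonal entries non-zero. Put
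\begin{align*}
r_1=\begin{pmatrix}\id&0\\0&0\end{pmatrix},\quad
r_2=\begin{pmatrix}0&0\\0&\id\end{pmatrix},\quad
r_3=\begin{pmatrix}G&GJ\\\id&J\end{pmatrix}.
\end{align*}
The kernels are Lagrangian. It suffices to prove the two surjectivity statements for these maps. Indeed, we can then rescale $r_3$ so that $s=\sum r_i$ is invertible and replace $r_i$ by $s^{-1}r_i$. Neither operation affects the kernels or surjectivity.

The first two terms of \eqref{eq:surj1} give all matrices with skew off-diagonal blocks. Write $A_3=\left(\begin{smallmatrix}\alpha&\beta\\\gamma&-\alpha^T\end{smallmatrix}\right)$ with $\beta,\gamma$ skew. A functional vanishing on the image is then a pair of symmetric matrices $S,S'$ with
\begin{align*}
\tr\big(SG(\beta-J\alpha^T)\big)+\tr\big(S'(\alpha+J\gamma)\big)=0\quad\text{for all }\alpha,\beta,\gamma.
\end{align*}
Varying $\beta$ gives $SG=GS$, so $M=SG$ is diagonal. Varying $\alpha$ gives $S'=-JM$. Since $S'$ is symmetric, $JM+MJ=0$, that is, $M_{kk}+M_{ll}=0$ for $k\neq l$. As $n\geq3$, we get $M=0$ and $S=S'=0$.

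The first two terms of \eqref{eq:surj2} give all matrices with symmetric diagonal blocks. Write $Q_3=\left(\begin{smallmatrix}u&w\\w^T&v\end{smallmatrix}\right)$ with $u,v$ symmetric. A functional vanishing on the image is a pair of skew matrices $N,N'$ with
\begin{align*}
\tr\big(N(uG+w)\big)+\tr\big(N'(w^TG+v)J\big)=0\quad\text{for all }u,v,w.
\end{align*}
Varying $u$ gives $GN=NG$, so $N=0$. Varying $w$ then gives $JN'=0$. Thus $N'$ is skew of rank at most one, and $N'=0$.
\end{proof}

\begin{proposition}\label{prop:anchors}
Let $n\geq3$, let $a$ be an $\End V$-valued function with $a(0)=\id$, and let $\psi\in\Lambda^3V$. Near $0$ there are three Courant brackets $(a^{(i)},c^{(i)})$, of the form in Lemma \ref{lem:gauge}, with
\begin{align*}
\textstyle\sum_ia^{(i)}=a,\qquad\sum_ic^{(i)}(0)=\psi.
\end{align*}
\end{proposition}
\begin{proof}
Take $r_i$ from Lemma \ref{lem:three}, and define a linear map $A:V\to\so(V)$ by $\eta(A(X)Y,Z)=\frac13\psi(X,Y,Z)$. For $Q_i\in S^2V^*\otimes V$ and $f_i(x)=x+\frac12Q_i(x,x)$ we have
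\begin{align*}
\sum_i(\rd f_i)^{-1}r_ie^{A(x)}=\id+A(x)-\sum_iQ_i(x,r_i\,\cdot)+O(|x|^2).
\end{align*}
By the surjectivity of \eqref{eq:surj2}, the $Q_i$ can be chosen so that this is $a(x)+O(|x|^2)$. Now consider the equation
\begin{align*}
\sum_i(\rd f_i)^{-1}r_ie^{A(x)}e^{A_i}=a(x)
\end{align*}
for $(A_i)$ in a complement of the kernel of \eqref{eq:surj1}. Its derivative in $(A_i)$ at $x=0$, $A_i=0$ is invertible. The implicit function theorem gives a smooth solution, and it satisfies $A_i(x)=O(|x|^2)$.

Apply Lemma \ref{lem:gauge} to $r_i$, $f_i$ and $g_i=e^{A(x)}e^{A_i(x)}$. The anchors add up to $a$, and
\begin{align*}
\sum_ic^{(i)}(0)(X,Y,Z)=\sum_i\sum_{\mathrm{cycl}}\eta(A(r_iX)Y,Z)=\psi(X,Y,Z),
\end{align*}
because $\sum r_i=\id$.
\end{proof}

\subsection{Eight Null Fluxes}
The Lagrangians of $V$ form a compact analytic manifold of dimension $\binom n2$ with two connected components, called \emph{families}. Two Lagrangians belong to the same family exactly when the dimension of their intersection is congruent to $n$ modulo $2$. An isotropic subspace of dimension less than $n$ lies in Lagrangians of both families.

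\begin{Def}
A \textbf{configuration} consists of Lagrangians $L_1,\dots,L_4$ in the family of $V_+$, Lagrangians $L_5,\dots,L_8$ in the family of $V_-$, and elements $\phi_i\in\Lambda^3L_i$. It is \textbf{regular} if
\begin{align}\label{eq:regular}
\sum_{i=1}^8\big(\Lambda^3L_i+\so(V)\phi_i\big)=\Lambda^3V.
\end{align}
\end{Def}

The left side of \eqref{eq:regular} is the image of the differential of the map $(L_i,\phi_i)\mapsto\sum\phi_i$. Since $\binom{2n}3-8\binom n3=2n(n-1)$, eight fixed Lagrangians never suffice, and the terms $\so(V)\phi_i$ are essential. We construct regular configurations by specialization and induction, in the spirit of the method of \cite{AH} for secant varieties. The inductive step needs a statement about bivectors.

\begin{lemma}\label{lem:bivectors}
Let $n\geq3$, and put $s=2$ for odd $n$ and $s=3$ for even $n$. There is a configuration such that
\begin{align}\label{eq:bivectors}
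\sum_{i=1}^4\Lambda^2L_i+\sum_{j=5}^{4+s}\imath_V\phi_j=\Lambda^2V.
\end{align}
\end{lemma}
\begin{proof}
We first find $L_1,\dots,L_4$ and a null vector $z\neq0$ such that only the zero element of $\so(V)$ preserves every $L_i$ and the line $\RR z$. Write $V$ as an orthogonal sum
\begin{align*}
V=V_0\oplus\bigoplus_{k=1}^p\RR^2\otimes B_k.
\end{align*}
Here $\RR^2$ and the $B_k$ are symplectic planes, and $\RR^2\otimes B_k$ carries the product of the two forms. We take $V_0=0$ for $n=2p$, and $V_0=\Lambda^2\RR^4$ with the wedge pairing for $n=2p+3$. Let $u_1,\dots,u_4$ be a basis of $\RR^4$, and let $\ell_{1k},\dots,\ell_{4k}$ be the lines through $(1,0)$, $(0,1)$, $(1,1)$, $(1,k+1)$. Set
\begin{align*}
L_i=(u_i\w\RR^4)\oplus\bigoplus_k\ell_{ik}\otimes B_k,
\end{align*}
omitting the first term for even $n$. For $i\neq j$, the intersection $L_i\cap L_j$ is $0$ for even $n$ and $\RR\,u_i\w u_j$ for odd $n$. So the $L_i$ lie in one family, which after an isometry is that of $V_+$.

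Choose a null vector $z$ whose component in each $\RR^2\otimes B_k$ has rank two and, for odd $n$, whose six coordinates along the $u_i\w u_j$ are non-zero. This is possible because the square of a rank two component can be any non-zero number, the square of the $V_0$ component can be any number, and $p\geq2$ if $V_0=0$.

Suppose that $A\in\so(V)$ preserves every $L_i$. For odd $n$ it preserves the lines $\RR\,u_i\w u_j$, and hence $V_0$ and $V_0^\perp$. On $V_0^\perp$, invariance of $L_1,L_2,L_3$ gives $A=\id\otimes A'$, and invariance of $L_4$ shows that $A'$ preserves each $B_k$. If also $Az=\lambda z$, the choice of $z$ forces $A=\lambda\id$, so $A=0$.

Under the pairing $\langle A,x\w y\rangle=\eta(Ax,y)$, the annihilator of $\Lambda^2L_i$ is the stabilizer of $L_i$, and the annihilator of $z\w z^\perp$ is the stabilizer of $\RR z$. We have therefore shown that
\begin{align*}
\textstyle\sum_{i=1}^4\Lambda^2L_i+z\w z^\perp=\Lambda^2V.
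\end{align*}

Write $z^\perp=\RR z\oplus W$, with $W$ of signature $(n-1,n-1)$. If $M\subset W$ is isotropic of even dimension and $\omega\in\Lambda^2M$ is non-degenerate, then $z\w\omega$ is null and $\imath_W(z\w\omega)=z\w M$. It remains to span $W$ by $s$ such subspaces $M$, with each $\RR z\oplus M$ contained in a Lagrangian of the family of $V_-$.

For odd $n$, take two complementary maximal isotropic subspaces of $W$. The two Lagrangians $\RR z\oplus M$ meet in a line, so they lie in the same family. A reflection of $W$ changes this family if necessary. For even $n$, choose dual null bases $v_k,v^k$ of $W$ and take
\begin{align*}
\langle v_1,\dots,v_{n-2}\rangle,\qquad\langle v^2,\dots,v^{n-1}\rangle,\qquad\langle v_{n-1},v^1\rangle.
\end{align*}
Since $n\geq4$, each $\RR z\oplus M$ is isotropic of dimension less than $n$, and extends to a Lagrangian of either family.
\end{proof}

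\begin{proposition}\label{prop:eight}
For $n\geq3$ there are a non-empty open set $\mathcal O\subset\Lambda^3V$ and smooth maps $\nu_1,\dots,\nu_8:\mathcal O\to\Lambda^3V$ with null values, such that $\sum_i\nu_i(\phi)=\phi$.
\end{proposition}
\begin{proof}
It suffices to find a regular configuration, since the sum map has a smooth local section through it.

For $n=3$, identify $V=\Lambda^2\RR^4$ and $\so(V)=\mathfrak{sl}_4(\RR)$. Then $\Lambda^3V=S^2\RR^4\oplus S^2(\RR^4)^*$. The two families consist of the Lagrangians $u\w\RR^4$ and $\Lambda^2\ker\xi$, whose top exterior powers are spanned by $u^2$ and $\xi^2$. Let $u$ run through a basis of $\RR^4$ and $\xi$ through a basis of $(\RR^4)^*$. Since $\mathfrak{sl}_4\,u^2=u\cdot\RR^4$, and likewise for $\xi$, this configuration is regular.

Assume that $V$ has a regular configuration, and let $s$ be as in Lemma \ref{lem:bivectors}. Consider configurations together with bivectors $\beta_i\in\Lambda^2L_i$, where
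\begin{align*}
\beta_i=0\quad\text{for }i\in I\coloneqq\{1,\dots,s\}\cup\{5,\dots,4+s\}.
\end{align*}
These data form a connected analytic manifold. We impose four conditions:
\begin{enumerate}
\item the configuration is regular;
\item \eqref{eq:bivectors} holds;
\item \eqref{eq:bivectors} holds with the two quadruples of indices exchanged;
\item $\sum_i\imath_V\beta_i=V$.
\end{enumerate}
The first condition holds somewhere by induction, and the next two by Lemma \ref{lem:bivectors} and symmetry. For the last, take $L_i=V_\pm$. When $n$ is even, one non-degenerate bivector gives all of $V_\pm$. When $n$ is odd, two bivectors of rank $n-1$ do. Each condition is the surjectivity of an analytic bundle map, so each holds on an open dense set. Fix data satisfying all four.

Let $V'=V\oplus\langle e_+,e_-\rangle$, where $e_\pm$ are null, orthogonal to $V$, and $\eta(e_+,e_-)=1$. Put $V'_\pm=V_\pm\oplus\RR e_\pm$. Let $(\epsilon_i,\bar\epsilon_i)$ be $(e_+,e_-)$ for $i\leq4$ and $(e_-,e_+)$ for $i\geq5$. For $t\neq0$,
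\begin{align*}
L_i'=L_i\oplus\RR\epsilon_i,\qquad\phi_i'=\phi_i+t\,\beta_i\w\epsilon_i
\end{align*}
is a configuration in $V'$. The left side of \eqref{eq:regular} for it contains $\Lambda^3L_i$, $\Lambda^2L_i\w\epsilon_i$, and the vectors
\begin{gather*}
A\phi_i+t\,(A\beta_i)\w\epsilon_i,\qquad A\in\so(V),\\
\bar\epsilon_i\w\imath_v\phi_i+t\,\bar\epsilon_i\w\imath_v\beta_i\w\epsilon_i-t\,v\w\beta_i,\qquad v\in V.
\end{gather*}
The second line comes from the element of $\so(V')$ which acts on multivectors as $\bar\epsilon_i\w\imath_v-v\w\imath_{\bar\epsilon_i}$. In the decomposition
\begin{align*}
\Lambda^3V'=\Lambda^3V\oplus(\Lambda^2V\w e_+)\oplus(\Lambda^2V\w e_-)\oplus(V\w e_+\w e_-),
\end{align*}
divide the last component by $t$, which does not affect spanning, and let $t\to0$. The limits are
\begin{align*}
\Lambda^3L_i,\qquad\Lambda^2L_i\w\epsilon_i,\qquad A\phi_i,\qquad
\bar\epsilon_i\w\imath_v\phi_i+\bar\epsilon_i\w\imath_v\beta_i\w\epsilon_i.
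\end{align*}
By condition 1 their span contains $\Lambda^3V$. By conditions 2 and 3, using the last vectors for $i\in I$, it contains $\Lambda^2V\w e_\pm$. By condition 4 it then contains $V\w e_+\w e_-$. Spanning is an open condition, so $(L_i',\phi_i')$ is regular for small $t\neq0$.
\end{proof}

\subsection{The Decomposition}
\begin{theorem}\label{thm:local}
Let $(\PS,\eta,K)$ be an almost para-Hermitian manifold and $\n$ a metric connection. Near every point, $\bracd^\n$ is a sum of eleven Courant brackets.
\end{theorem}
\begin{proof}
Let $n\geq3$ and write $\bracd^\n=(a,c)$, with $a(0)=\id$. Choose $\phi_0\in\mathcal O$ and apply Proposition \ref{prop:anchors} with $\psi=c(0)-\phi_0$. Then
\begin{align*}
(a,c)-\sum_{i=1}^3(a^{(i)},c^{(i)})=(0,\phi),\qquad\phi(0)=\phi_0.
\end{align*}
Near $0$ the function $\phi$ takes values in $\mathcal O$. It is therefore the sum of the eight null three-forms $\nu_i\circ\phi$, which are Courant by Example \ref{ex:null}.

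For $n\leq2$, apply Lemma \ref{lem:foliation} to two complementary coordinate foliations of a ball, with $\chi=1$ near the point. Subtracting these eight brackets leaves a three-form, which is Courant by Example \ref{ex:null}.
\end{proof}

\section{The Global Decomposition}\label{sec:global}
We again treat the anchor and the flux separately. For the anchor we use a theorem of Haefliger \cite{Haefliger70,Haefliger71}: \emph{on an open manifold with the homotopy type of a complex of dimension at most $q$, every plane field of codimension $q$ is homotopic to the tangent field of a smooth foliation.}

\begin{lemma}\label{lem:globalanchor}
Every almost para-Hermitian manifold carries $32$ Courant brackets whose anchors add up to $\id$.
\end{lemma}
\begin{proof}
Triangulate $\PS$. The $n$-skeleton and the dual $(n-1)$-skeleton are disjoint, and the complement of each deformation retracts onto the other. These complements are two open manifolds which cover $\PS$. Let $U$ be one of them. By Haefliger's theorem, $T_+|_U$ is homotopic, and hence isomorphic, to an involutive $F\subset TU$.

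For diffeomorphisms $\varphi_1,\dots,\varphi_4$ of $U$ close to the identity in the strong topology, the bundles $F_i=(\rd\varphi_i)^{-1}F$ are involutive and isomorphic to $F$. The quadruples of $n$-planes which fail to span $\RR^{2n}$ form a stratified set of codimension $4n-2n+1>\dim U$. The planes $F_i$ depend submersively on the $1$-jets of the $\varphi_i$. By jet transversality, for a generic choice they span $TU$ everywhere.

Lemma \ref{lem:foliation}, applied to a partition of unity, now gives $16$ brackets for each of the two open sets.
\end{proof}

\begin{lemma}\label{lem:globalflux}
For $n\geq3$, every three-form on an almost para-Hermitian manifold is a sum of $208$ null three-forms.
\end{lemma}
\begin{proof}
Fix a Euclidean metric on $T_+$ and view it as an isomorphism $\gamma:T_+\to T_-$. Put $k=\lfloor n/5\rfloor$ and $m=n-k\geq3$. Consider thirteen bundle maps $u_i:\PS\times\RR^m\to T_+$. On the open set $U_i$ where $u_i$ is injective, define
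\begin{align*}
D_i=\ker u_i^T\subset T_+,\qquad E_i=\im u_i\oplus\gamma(\im u_i).
\end{align*}
Then $D_i$ has rank $k$ and $E_i^\perp=D_i\oplus\gamma D_i$. The Gram--Schmidt process identifies $E_i$ isometrically with $U_i\times\RR^{m,m}$.

We claim that for generic $u_i$, every point lies in four of the $U_i$ whose spaces $D_i$ are linearly independent there. Go through the indices in order until four are accepted. Accept $i$ if $u_i$ is injective and $u_i^T$ is injective on the sum $D$ of the previously accepted $D_j$, and reject it otherwise. For fixed earlier maps, a rejection is a condition on $u_i$ of codimension at least
\begin{align*}
\min(n-m+1,\ m-\dim D+1)\geq k+1,
\end{align*}
since $\dim D\leq3k$. Failure requires at least ten rejections. It therefore defines an $O(n)$-invariant semialgebraic set of codimension at least $10(k+1)>2n$ in each fibre. Generic sections avoid this set, which proves the claim.

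For four such indices, the spaces $\Lambda^3E_i$ span $\Lambda^3T\PS$ at the point. To see this, extend bases of the four independent spaces $E_i^\perp$ to a basis of the tangent space, and take the $\eta$-dual basis. Any three of its vectors avoid the indices of at least one $E_i^\perp$, and so they all lie in that $E_i$.

A partition of unity now writes any three-form as $\sum_{i=1}^{13}c_i$, where $c_i$ is a section of $\Lambda^3E_i$ supported in $U_i$. Apply Proposition \ref{prop:eight} to $\RR^{m,m}$ and fix $\phi_0\in\mathcal O$. For a sufficiently large positive function $R$ on $U_i$,
\begin{align*}
c_i=\sum_{j=1}^8R\,\nu_j(\phi_0+c_i/R)-\sum_{j=1}^8R\,\nu_j(\phi_0).
\end{align*}
Multiply these sixteen null forms by a function supported in $U_i$ and equal to $1$ on the support of $c_i$. Altogether we obtain $13\cdot16=208$ null forms on $\PS$.
\end{proof}

\begin{theorem}\label{thm:global}
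Let $\n$ be any connection on an almost para-Hermitian manifold. Then $\bracd^\n$ is a finite sum of globally defined Courant brackets if and only if $\n\eta=0$. In that case $240$ summands suffice.
\end{theorem}
\begin{proof}
A sum of Courant brackets is a metric bracket, so $\n\eta=0$ is necessary by Lemma \ref{lem:metric}. Conversely, if $\n\eta=0$, subtracting the $32$ brackets of Lemma \ref{lem:globalanchor} leaves a three-form. Apply Lemma \ref{lem:globalflux} to it if $n\geq3$, and Example \ref{ex:null} if $n\leq2$.
\end{proof}

\section{Example: A Bracket Requiring Eleven Summands}\label{sec:example}
We choose the metric so that three summands must have non-zero anchor, and the flux so that eight must have zero anchor. The latter can be arbitrary fibrewise Lie brackets, so we first estimate how many of these there are.

\subsection{The Variety of Quadratic Lie Algebras}
Let $\QQ\subset\Lambda^3V$ be the real algebraic set of those $\phi$ whose bracket $[\ ,\ ]_\phi$ satisfies the Jacobi identity. It contains $\Lambda^3V_+$, so its dimension is at least $\binom n3$. The upper bound below uses an idea from the work of Sims \cite{Sims} on $p$-groups and of Neretin \cite{Neretin} on Lie algebras: a few adjoint operators determine many others through the Jacobi identity. For standard facts on semialgebraic sets we refer to \cite{BCR}.

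\begin{proposition}\label{prop:variety}
We have $\dim\QQ\leq\binom n3+4n^{5/2}+4n^2$.
\end{proposition}
\begin{proof}
Let $t=\lceil2\sqrt n\rceil+1$, so that $\binom t2>2n$, and fix an ordering of the pairs $1\leq k<l\leq t$. For $\phi\in\QQ$, let $p(\phi)$ be the largest $p$ such that the first $p$ brackets $[x_k,x_l]_\phi$ are linearly independent for some $x_1,\dots,x_t\in V$. Then $p(\phi)\leq2n<\binom t2$, and the level sets $\QQ_p$ of this function are semialgebraic.

Fix $\phi_0\in\QQ_p$ and vectors $x_1,\dots,x_t$ realizing $p(\phi_0)$. Let $W_\phi$ denote the span of the first $p$ brackets $[x_k,x_l]_\phi$. The space $W_{\phi_0}\cap W_{\phi_0}^\perp$ is isotropic. Choose a subspace $R$ which $\eta$ pairs perfectly with it, so that $\dim R\leq n$. For all $\phi$ in a ball around $\phi_0$, the first $p$ brackets are independent and
\begin{align}\label{eq:dual}
W_\phi\cap(W_\phi+R)^\perp=0.
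\end{align}
We claim that the linear map
\begin{align*}
\phi\longmapsto(\imath_{x_1}\phi,\dots,\imath_{x_t}\phi,\ \phi|_R)
\end{align*}
is injective on the part of $\QQ_p$ in this ball. Its rank is at most $t\binom{2n}2+\binom n3$, and $t\leq2\sqrt n+2$, so the claim implies the proposition.

Let $\phi,\phi'$ in this set have the same image, and put $\psi=\phi-\phi'$. The operators $\ad_{x_k}$ are the same for the two Lie algebras, so $W_\phi=W_{\phi'}\eqqcolon W$. By the Jacobi identity, the operators $\ad_w$, $w\in W$, are also the same. Thus $\imath_v\psi=0$ for $v\in W+\langle x_1,\dots,x_t\rangle$. As $\psi|_R=0$, we get
\begin{align*}
\psi(S,S,S)=0,\qquad S\coloneqq W+\langle x_1,\dots,x_t\rangle+R.
\end{align*}

Let $(i,j)$ be the pair in position $p+1$, and replace $(x_i,x_j)$ by a nearby pair $(x,y)$. Each of the first $p$ brackets still involves an unchanged vector $x_k$, so these brackets agree for $\phi$ and $\phi'$. They remain independent, and by \eqref{eq:dual} their span $W(x,y)$ meets $S^\perp$ trivially. Since $p(\phi)=p(\phi')=p$, both $[x,y]_\phi$ and $[x,y]_{\phi'}$ lie in $W(x,y)$. Taking the difference, we find that for all $(x,y)$ near $(x_i,x_j)$,
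\begin{align*}
\psi(x,y,S)=0\quad\Longrightarrow\quad\psi(x,y,V)=0.
\end{align*}
We use this three times, extending each conclusion from a neighbourhood of $(x_i,x_j)$ by bilinearity. Taking $x,y\in S$ gives $\psi(S,S,V)=0$. By skew-symmetry we may then take $x\in S$, $y\in V$, which gives $\psi(S,V,V)=0$. Finally, taking $x,y\in V$ gives $\psi=0$.
\end{proof}

\subsection{The Metric and the Flux}
The metric is obtained from the classical curvature obstruction to null foliations.

\begin{lemma}\label{lem:nofoliation}
For $n\geq3$ there is an almost para-Hermitian structure on a ball $U\subset\RR^{2n}$ whose metric admits no involutive Lagrangian distribution on any non-empty open subset.
\end{lemma}
\begin{proof}
If $L$ is Lagrangian and involutive, the Koszul formula gives $\eta(\mathring\n_xy,z)=0$ for $x,y,z\in\Gamma(L)$. So $\mathring\n_xy\in\Gamma(L)$, and the curvature tensor vanishes when all four arguments lie in $L$.

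Restriction of algebraic curvature tensors from $V$ to a Lagrangian is surjective, onto a space of dimension $n^2(n^2-1)/12>\binom n2$. Hence a generic algebraic curvature tensor vanishes on no Lagrangian. Realize such a tensor as the curvature at $0$ of a metric of signature $(n,n)$. The Lagrangian Grassmannian is compact, so the same property holds at every point of a small ball. On this ball, define $K$ by an isometric trivialization $TU\simeq U\times(V_+\oplus V_-)$.
\end{proof}

\begin{theorem}\label{thm:lower}
For every $n\geq30000$ there are an almost para-Hermitian structure on a ball in $\RR^{2n}$ and a metric connection $\n$ such that $\bracd^\n$ is not a sum of ten or fewer Courant brackets on any non-empty open set.
\end{theorem}
\begin{proof}
Take $U$ from Lemma \ref{lem:nofoliation}, and describe brackets on it by pairs $(a,c)$. We count Taylor coefficients. Let
\begin{align*}
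d_r=\binom{2n+r}{2n},\qquad d'_r=\binom{2n-1+r}{2n-1}
\end{align*}
be the dimensions of the spaces of $r$-jets of functions of $2n$ and $2n-1$ variables. Then $d'_r/d_r\to0$ as $r\to\infty$. The space $\mathcal J_r$ of $r$-jets at a point of $\Lambda^3V$-valued functions has dimension $\binom{2n}3d_r$.

\emph{Non-zero anchors.} Suppose $(a,c)$ is Courant and $a\neq0$ at a point. Up to finitely many relabellings, the $\p_1$-component of $a_1$ is non-zero there. Equation \eqref{eq:bianchi} with $i=1$ can then be solved for $\p_1c_{jkl}$, $1<j<k<l$. Differentiate it and use induction on the number of $\p_1$-derivatives. This expresses the $r$-jet of $c$ as a rational function of the $r$-jets of the following data: the $4n^2$ components of $a$, the at most $2n^2$ functions $c_{1kl}$, and the restriction of $c$ to the hyperplane $x^1=\mathrm{const}$ through the point. All such jets of $c$ therefore lie in a semialgebraic set $\mathcal A_r\subset\mathcal J_r$ with
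\begin{align*}
\dim\mathcal A_r\leq6n^2d_r+\tbinom{2n}3d'_r.
\end{align*}

\emph{Zero anchors.} Partition $\QQ$ into finitely many smooth semialgebraic submanifolds, called strata. The $r$-jets of maps with values in a single stratum form a semialgebraic set $\mathcal Z_r\subset\mathcal J_r$ of dimension at most $d_r\dim\QQ$.

\emph{The flux.} For $n\geq30000$ we have $n>168\sqrt n+564$, so Proposition \ref{prop:variety} gives
\begin{align*}
7\dim\QQ+66n^2\leq7\tbinom n3+28n^{5/2}+94n^2<7\tbinom n3+\tfrac{n^3}6\leq\tbinom{2n}3.
\end{align*}
Let $\mathcal B_r$ be the set of sums of at most eleven elements of $\mathcal A_r$ and at most seven elements of $\mathcal Z_r$. For $r$ large, it is semialgebraic of dimension less than $\dim\mathcal J_r$, and hence nowhere dense. Fix such an $r$. By the Baire category theorem there is a smooth $c:U\to\Lambda^3V$ whose $r$-jet lies outside $\mathcal B_r$ at every rational point. By Lemma \ref{lem:metric}, $c$ is the structure function of $\bracd^\n$ for a metric connection $\n$.

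Suppose that $\bracd^\n$ is a sum of at most eleven Courant brackets on a non-empty open set. Passing to a smaller one, we may assume that each anchor is either nowhere zero or identically zero. We may also assume that each summand with zero anchor takes values in a single stratum, because in a finite cover by locally closed sets some member has non-empty interior.

Evaluating jets at a rational point shows that at least eight summands have zero anchor. If at most two had non-zero anchor, Proposition \ref{prop:two} would give an involutive Lagrangian distribution, contrary to Lemma \ref{lem:nofoliation}. There are thus at least $8+3$ summands.
\end{proof}

\begin{Rem}
The proof shows that the shape of the decomposition in Theorem \ref{thm:local} is also forced. In any decomposition of this bracket into eleven Courant brackets, exactly three anchors are non-zero at each point of an open dense set.
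\end{Rem}

\section{Conclusions and Outlook}\label{sec:outlook}
A decomposition of $\bracd^\n$ into Courant brackets requires only that $\n$ be metric. Integrability is what allows it to have two terms. In general eleven terms suffice locally, and in high dimensions they can all be needed.

Three questions remain open. First, the best constant in Theorem \ref{thm:global} lies between $11$ and $240$, and we have not tried to optimize the upper bound. Second, the threshold $30000$ comes from the error term in Proposition \ref{prop:variety}, and we do not know the first dimension in which eleven summands are needed. Third, for the canonical D-bracket alone, the best local constant is at least $3$, by Proposition \ref{prop:two} and Lemma \ref{lem:nofoliation}, and at most $11$. That bracket depends on only $O(n^2)$ free functions, so the count of Section \ref{sec:example} does not apply to it.

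\end{document}
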